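\documentclass[reqno, 12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm, amsmath, amssymb, enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lsm}{\lesssim}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nms}[1]{\| #1 \|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{$l^2$ decoupling for the parabola without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the $l^2L^p$ decoupling constant of the parabola at scale $\delta$ is
$O((\log\frac{1}{\delta})^{7/3})$, uniformly for $2 \leq p \leq 6$. This contains Li's effective bound for $4<p<6$.
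The proof consists of a stopping time in frequency and two applications of C\'ordoba--Fefferman biorthogonality.
It uses no induction, parabolic rescaling, bilinear reduction, or wave packets.
\end{abstract}
\maketitle

\section{Introduction}
Write $e(z) := e^{2\pi i z}$. The extension operator over an interval $J \subset [0,1]$ sends an integrable function $g: [0,1] \to \C$ to
$$(\E_J g)(x) := \int_J g(t)e(tx_1 + t^2x_2)\, dt.$$
To a square $B \subset \R^2$ with center $c_B$ and side $R$ we attach the weight $w_B(x) := (1 + |x - c_B|/R)^{-100}$.
Throughout, $1/\delta \geq 2$ is an integer and $P_\delta$ is the partition of $[0,1]$ into intervals of length $\delta$.
The decoupling constant $D_p(\delta)$ is the smallest number for which
$$\nms{\E_{[0,1]}g}_{L^p(B)} \leq D_p(\delta)\Big(\sum_{J \in P_\delta}\nms{\E_J g}_{L^p(w_B)}^2\Big)^{1/2}$$
holds for every $g$ and every axis-parallel square $B$ of side $\delta^{-2}$.

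The Bourgain--Demeter theorem \cite{bd} says that $D_p(\delta)$ grows more slowly than any power of $1/\delta$ when $2 \leq p \leq 6$.
Li \cite{li} turned this into an explicit bound for $4<p<6$. Our purpose is to give a simple, self-contained proof of his theorem, in the following stronger form.

\begin{thm}\label{main}
There is an absolute constant $C$ such that $D_p(\delta) \leq C(\log\frac{1}{\delta})^{7/3}$ for all $2 \leq p \leq 6$ and all integers $1/\delta \geq 2$.
\end{thm}

\begin{cor}[{\cite[Theorem 1.1]{li}}]\label{licor}
There is an absolute constant $C$ such that, for all $4<p<6$ and all integers $1/\delta \geq 3$,
$$D_p(\delta) \leq \exp\Big(C\big(\log\tfrac{1}{\delta}\big)^{\frac34 + \frac14\log_2(\frac{p-2}{2})}\log\log\tfrac{1}{\delta}\Big).$$
\end{cor}

Indeed, since $\log\log 3 > 0$, Theorem \ref{main} gives $D_p(\delta) \leq \exp(C'\log\log\frac{1}{\delta})$, and the power of $\log\frac{1}{\delta}$ in the corollary is at least $1$.
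The condition $1/\delta \geq 3$ is implicit in \cite{li}, as it is what makes $\log\log\frac{1}{\delta}$ positive.

Bounds of this strength are already known, and what is new here is the proof.
Guth, Maldague, and Wang \cite{gmw} obtained $D_6(\delta) \lsm (\log\frac{1}{\delta})^{O(1)}$ by the high-low method.
Refinements of that method gave the sharp discrete restriction estimate for the parabola, in work of Deng, Fan, Guo, Guo, and Luo \cite{dfggl} and, through decoupling over $p$-adic fields, of Li and Yung \cite{ly}.
Over the reals, Du \cite{du} has recently proved decoupling with a constant independent of $\delta$ for $p<6$ and with constant $O(\log\frac{1}{\delta})$ for $p=6$, which is better than Theorem \ref{main}.
All of these arguments prune the function at a long sequence of scales and pass through a multilinear estimate.

The most economical earlier proofs that we know are of two other kinds. One is modeled on efficient congruencing \cite{li2, glyzk} and iterates an asymmetric bilinear inequality.
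The other is due to Cushman, Demeter, and Wu \cite{cdw2}, who avoid rescaling, multilinearity, and wave packets.
They combine an overlap bound for triple sums, an estimate for planar sectors (obtained in \cite{cdw1} from the Hilbert transform and interpolation), and an induction on the number of intervals.
To extract Corollary \ref{licor} from either kind of proof, one would have to follow the constants through a recursion.

Our argument has no recursion. Up to logarithms, it runs as follows.
Let $f = \sum f_a$, with one summand for each $\delta \times \delta^2$ cap, and suppose that $\sum \nms{f_a}_\infty^2 = 1$. Put $E = \sum\nms{f_a}_2^2$.
Group the caps into about $K$ intervals $I$, each of which is a single cap or carries at most $1/K$ of $\sum\nms{f_a}_\infty^2$, and let $G = \sum_I |f_I|^2$.
Biorthogonality \emph{within} the intervals shows that $G$ is $O(1)$ up to an error whose squared $L^2$ norm is $O(E/K)$.
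If $\alpha$ is a large multiple of $K^{1/2}$, then $|f|$ can exceed $\alpha$ only where this error dominates.
Biorthogonality \emph{between} the intervals, localized to that set, gives $\alpha^4|\{|f|>\alpha\}| \lsm E/K \lsm \alpha^{-2}E$. This is a weak $L^6$ bound.

Several ingredients are borrowed. Biorthogonality is due to Fefferman \cite{fef} and C\'ordoba \cite{cor}, and the stopping time is the Calder\'on--Zygmund one.
The form of Proposition \ref{bounded}, and the plan of combining a local $L^4$ estimate with an $L^2$ bound for the oscillating part of a square function, come from \cite{gmw}.
Comparing a square function directly with the one at the finest scale appears in \cite{ly, du}.
Counting intervals instead of measuring their widths follows \cite{cdw1, cdw2}, which were our starting point.
The final splitting by height is a version of a standard reduction, see \cite{bd, gmw}.

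\subsection*{Organization of the paper}
Section \ref{kernels} constructs a family of kernels that encodes the curvature of the parabola.
Section \ref{local} uses them to localize the $L^4$ square function estimate.
Section \ref{stop} carries out the stopping time and proves Theorem \ref{main}.
No result from the decoupling literature is used, and no tool beyond Plancherel's theorem and elementary inequalities.
Two points account for the gain in simplicity.
\begin{itemize}
\item The frequency partition is chosen from the level $\alpha$. Each cap then meets only one scale other than $\delta$, and the error in $G$ is small from the outset. This replaces both the multiscale pruning of \cite{gmw, dfggl, ly, du} and the inductions of \cite{bd, li, li2, glyzk, cdw2}.
\item The local $L^4$ estimate, Lemma \ref{loc}, is linear and depends on the number of caps that are present. It is proved by cutting the products of the pieces with an indicator function. Thus we need no broad-narrow analysis and no rescaling, and $w_B$ enters only in the last step.
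\end{itemize}

\subsection*{Notation}
The symbols $\lsm$ and $O(\cdot)$ hide absolute constants, which in particular do not depend on $p \in [2,6]$ or $\delta$.
Norms $\nms{\cdot}_p$ are taken over $\R^2$. We set
$$L := 1 + \lceil \log_2 \tfrac{1}{\delta}\rceil \lsm \log\tfrac{1}{\delta}.$$
For $s \geq \delta$, let $A_s := s\Z \cap [0,1)$, and for $a \in A_s$ define the cap
$$\theta(a,s) := \{\xi \in \R^2 : |\xi_1 - a| \leq 4s,\ |\xi_2 - \xi_1^2| \leq 20s^2\}.$$
An ordered pair $(a,b) \in A_s^2$ is \emph{far} (at scale $s$) if $|a-b| \geq 100s$, and \emph{near} otherwise.
Each $a$ is near fewer than $200$ points, so for any complex numbers $z_a$,
\begin{equation}\label{near}
\sum_{(a,b) \text{ near}}|z_a||z_b| \leq 200\sum_a |z_a|^2.
\end{equation}
Finally, fix a smooth $\chi: \R^2 \to [0,1]$ that equals $1$ on $[-1,1]^2$ and is supported in $[-2,2]^2$. Its inverse Fourier transform is $\check\chi$.

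\section{Properties of the kernels}\label{kernels}
Parts $(a)$ and $(b)$ of the next lemma are the classical biorthogonality. Part $(c)$ will allow us to localize it.

\begin{lemma}\label{ker}
Let $s \geq \delta$. There are Schwartz functions $\phi_{a,b}$, indexed by the far pairs in $A_s^2$, with the following properties.
\begin{enumerate}[$(a)$]
\item If $F_a, F_b \in L^2$ have Fourier supports in $\theta(a,s)$ and $\theta(b,s)$ respectively, then $\phi_{a,b} * (F_a\ov{F_b}) = F_a\ov{F_b}$.
\item For arbitrary $h_{a,b} \in L^2$, we have $\nms{\sum \phi_{a,b} * h_{a,b}}_2^2 \lsm \sum\nms{h_{a,b}}_2^2$.
\item We have $|\phi_{a,b}| = |\phi_{b,a}|$, and $\int \max_b |\phi_{a,b}| \lsm L$ for each $a$. (An empty maximum is $0$.)
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d = |a-b| \geq 100s$ and define
$$\wh{\phi_{a,b}}(\zeta) := \chi\Big(\frac{\zeta_1 - (a-b)}{10s}, \frac{\zeta_2 - (a+b)\zeta_1}{10sd}\Big).$$

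$(a)$ A point in the Fourier support of $F_a\ov{F_b}$ has the form $\zeta = \xi - \xi'$ with $\xi \in \theta(a,s)$ and $\xi' \in \theta(b,s)$.
Hence $|\zeta_1 - (a-b)| \leq 8s$. Since $\xi_1^2 - (\xi_1')^2 = (\xi_1 + \xi_1')\zeta_1$, we also have
$$|\zeta_2 - (a+b)\zeta_1| \leq |\xi_1 + \xi_1' - a - b||\zeta_1| + 40s^2 \leq 8s(d + 8s) + 40s^2 \leq 10sd.$$
Thus $\wh{\phi_{a,b}}(\zeta) = 1$.

$(b)$ If $\wh{\phi_{a,b}}(\zeta) \neq 0$, then $|\zeta_1 - (a-b)| \leq 20s$. It follows that $|\zeta_1| \geq 4d/5$, and so $|\zeta_2/\zeta_1 - (a+b)| \leq 25s$.
Therefore $\zeta$ determines $a$ and $b$ to within $O(s)$, and only $O(1)$ of the multipliers are nonzero at $\zeta$. Now apply Plancherel and Cauchy--Schwarz.

$(c)$ A linear change of variables gives
$$|\phi_{a,b}(x)| = 100s^2d\,\big|\check\chi\big(10s(x_1 + (a+b)x_2),\, 10sdx_2\big)\big|,$$
which is symmetric in $a$ and $b$. Since $|x_1 + 2ax_2| \leq |x_1 + (a+b)x_2| + d|x_2|$, the decay of $\check\chi$ yields
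$$|\phi_{a,b}(x)| \lsm W_{a,d}(x) := s^2d\,(1 + s|x_1 + 2ax_2| + sd|x_2|)^{-3}.$$
The integral of $W_{a,d}$ is an absolute constant. As $\delta \leq d < 1$, we have $2^k\delta \leq d < 2^{k+1}\delta$ for some $0 \leq k < L$, and then $W_{a,d} \leq 2W_{a,2^k\delta}$.
Hence $\max_b|\phi_{a,b}| \lsm \sum_{0 \leq k < L}W_{a,2^k\delta}$, which has integral $O(L)$.
\end{proof}

\section{A localized square function estimate}\label{local}
The C\'ordoba--Fefferman inequality bounds $\int|\sum F_a|^4$ by $\int(\sum|F_a|^2)^2$.
We show that the large values of the sum are controlled by the large values of the square function alone.

\begin{lemma}\label{loc}
There is an absolute constant $C_0$ with the following property. Let $s \geq \delta$ and $S \subset A_s$. For $a \in S$, let $F_a \in L^2$ have Fourier support in $\theta(a,s)$, and put
$F = \sum_{a \in S}F_a$ and $G = \sum_{a \in S}|F_a|^2$. If $\beta, r > 0$ satisfy $\beta^2 \geq C_0Lr\,\#S$, then
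$$\beta^4|\{|F| > \beta\}| \lsm \int_{\{G > r\}}G^2.$$
\end{lemma}
\begin{proof}
We may assume that $S$ is nonempty. Let $\Omega = \{G > r\}$, and let $\sum_{a,b}$ denote a sum over the far pairs in $S^2$.
Expand $|F|^2$, and apply \eqref{near} to the near pairs and Lemma \ref{ker}$(a)$ to the far pairs. This gives $|F|^2 \leq X + Y$, where
\begin{align*}
X &:= 200\,G1_{\Omega^c} + \Big|\sum_{a,b}\phi_{a,b} * (F_a\ov{F_b}1_{\Omega^c})\Big|,\\
Y &:= 200\,G1_{\Omega} + \Big|\sum_{a,b}\phi_{a,b} * (F_a\ov{F_b}1_{\Omega})\Big|.
\end{align*}
For $y \notin \Omega$, the inequality $2|F_aF_b| \leq |F_a|^2 + |F_b|^2$ and the symmetry $|\phi_{a,b}| = |\phi_{b,a}|$ give
\begin{align*}
\sum_{a,b}|\phi_{a,b}(x-y)||F_a(y)F_b(y)| &\leq \sum_{a,b}|\phi_{a,b}(x-y)||F_b(y)|^2\\
&\leq r\sum_{a \in S}\max_b|\phi_{a,b}(x-y)|.
\end{align*}
Integrating in $y$ and using Lemma \ref{ker}$(c)$, we find that $X \lsm Lr\,\#S$ everywhere.
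If $C_0$ is large enough, then $X \leq \beta^2/2$, so $Y > \beta^2/2$ wherever $|F| > \beta$.
By Chebyshev's inequality and Lemma \ref{ker}$(b)$,
\[
\beta^4|\{|F| > \beta\}| \leq 4\nms{Y}_2^2 \lsm \int_\Omega G^2 + \sum_{a,b}\int_\Omega|F_a|^2|F_b|^2 \leq 2\int_\Omega G^2. \qedhere
\]
\end{proof}

\section{The stopping time}\label{stop}
\subsection{Bounded summands}
We first prove a form of decoupling in which the summands are measured in $L^\infty$ and $L^2$.

\begin{prop}\label{bounded}
For $a \in A_\delta$, let $f_a \in L^2$ have Fourier support in $\theta(a,\delta)$. Put
$$f = \sum_a f_a, \qquad U = \Big(\sum_a\nms{f_a}_\infty^2\Big)^{1/2}, \qquad E = \sum_a\nms{f_a}_2^2.$$
Then $\nms{f}_p^p \lsm (L^2U)^{p-2}E$ for $2 \leq p \leq 6$.
\end{prop}
\begin{proof}
By homogeneity we may take $U = 1$. Then $|f| \leq \delta^{-1/2}$ by Cauchy--Schwarz. Also $\nms{f}_2^2 \lsm E$, because the caps have bounded overlap. We claim that
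\begin{equation}\label{weak}
|\{|f| > \alpha\}| \lsm L^7\alpha^{-6}E \qquad \text{for all } \alpha > 0.
\end{equation}
Fix $\alpha$ and set $K := \alpha^2/(800C_0L^3)$. If $K < 1$, then $\alpha^4 \lsm L^6$, and \eqref{weak} follows from $|\{|f| > \alpha\}| \lsm \alpha^{-2}E$. So assume that $K \geq 1$.

\medskip
\noindent\textbf{Step 1: The partition.}
Call $I$ \emph{dyadic} if $I = [c, c+s)$, where $s = 2^k\delta$, $0 \leq k < L$, and $c \in A_s$. There is a single dyadic interval with $k = L-1$, and every other one has a parent. Define
$$f_I := \sum_{a \in A_\delta \cap I}f_a, \qquad \mu(I) := \sum_{a \in A_\delta \cap I}\nms{f_a}_\infty^2.$$
For $a \in A_\delta \cap I$ we have $0 \leq a - c \leq s - \delta$, so $\theta(a,\delta) \subset \theta(c,s)$. Thus $f_I$ has Fourier support in $\theta(c,s)$.

Call a dyadic interval \emph{light} if $\mu(I) \leq 1/K$ or $|I| = \delta$. Every $a \in A_\delta$ lies in exactly one maximal light interval.
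Let $\T_k$ be the set of maximal light intervals of length $2^k\delta$.
The parent of such an interval has $\mu > 1/K$, and at most $K$ dyadic intervals of a given length have this property. Hence $\#\T_k \leq 2K$; for $k = L-1$ this is trivial. Put
$$f^{(k)} := \sum_{I \in \T_k}f_I, \qquad G_k := \sum_{I \in \T_k}|f_I|^2, \qquad E_k := \sum_{I \in \T_k}\sum_{a \in A_\delta \cap I}\nms{f_a}_2^2,$$
so that $f = \sum_k f^{(k)}$ and $E = \sum_k E_k$.

\medskip
\noindent\textbf{Step 2: Within the intervals.}
Let $H_k$ be the sum of $f_a\ov{f_b}$ over the pairs $(a,b) \in A_\delta^2$ that are far at scale $\delta$ and lie in a common interval of $\T_k$.
Expanding $G_k$ and using \eqref{near} gives $G_k \leq 200 + |H_k|$. In particular, $G_k \leq 2|H_k|$ wherever $G_k > 400$.
A light interval that contains a far pair is longer than $\delta$, so it has $\mu(I) \leq 1/K$.
Parts $(a)$ and $(b)$ of Lemma \ref{ker} at scale $\delta$ therefore give
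\begin{equation}\label{within}
\int_{\{G_k > 400\}}G_k^2 \leq 4\nms{H_k}_2^2 \lsm \sum_{\substack{I \in \T_k\\ \mu(I) \leq 1/K}}\ \sum_{a,b \in A_\delta \cap I}\nms{f_a}_2^2\nms{f_b}_\infty^2 \leq \frac{E_k}{K}.
\end{equation}

\medskip
\noindent\textbf{Step 3: Between the intervals.}
Apply Lemma \ref{loc} to the family $(f_I)_{I \in \T_k}$, indexed by left endpoints, with $s = 2^k\delta$, $r = 400$, and $\beta = \alpha/L$.
Its hypothesis holds because $\beta^2 = 800C_0LK \geq C_0Lr\,\#\T_k$. Together with \eqref{within}, this shows that
$$|\{|f| > \alpha\}| \leq \sum_{k=0}^{L-1}|\{|f^{(k)}| > \alpha/L\}| \lsm \frac{L^4}{\alpha^4}\sum_{k=0}^{L-1}\frac{E_k}{K} \lsm \frac{L^7E}{\alpha^6},$$
which is \eqref{weak}.

\medskip
To finish, use the $L^2$ bound for $\alpha \leq 1$ and \eqref{weak} for $\alpha > 1$:
$$\nms{f}_6^6 = 6\int_0^{\delta^{-1/2}}\alpha^5|\{|f| > \alpha\}|\, d\alpha \lsm E + L^7E\int_1^{\delta^{-1/2}}\frac{d\alpha}{\alpha} \lsm L^8E.$$
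By H\"older's inequality, $\nms{f}_p^p \leq (\nms{f}_2^2)^{\frac{6-p}{4}}(\nms{f}_6^6)^{\frac{p-2}{4}} \lsm L^{2(p-2)}E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to localize to $B$ and split each summand by height.
Fix a Schwartz function $\eta$ with $|\eta| \geq 1$ on $[-\frac12, \frac12]^2$ and with $\wh\eta$ supported in $\{|\xi| \leq 1/3\}$.
Let $\eta_B(x) := \eta(\delta^2(x - c_B))$. Then $|\eta_B| \geq 1$ on $B$, and $|\eta_B|^2 + |\eta_B|^p \lsm w_B$.
For $a \in A_\delta$, define
$$m_a := |B|^{-1/p}\nms{\E_{[a,a+\delta]}g}_{L^p(w_B)}, \qquad u_a := m_a^{-1}\eta_B\,\E_{[a,a+\delta]}g.$$
We discard any $a$ with $m_a = 0$, since then $\E_{[a,a+\delta]}g$ vanishes, and we normalize $g$ so that $\sum_a m_a^2 = 1$.
It suffices to prove that
\begin{equation}\label{goal}
\Big\|\sum_a m_au_a\Big\|_p \lsm L^{7/3}|B|^{1/p}.
\end{equation}

The Fourier support of $u_a$ lies within $\delta^2/3$ of the arc $\{(t,t^2) : a \leq t \leq a + \delta\}$, and hence in the parallelogram
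$|\xi_1 - a| \leq 2\delta$, $|\xi_2 - 2a\xi_1 + a^2| \leq 2\delta^2$. Therefore $u_a = \psi_a * u_a$, where
$$\wh{\psi_a}(\xi) := \chi\Big(\frac{\xi_1 - a}{2\delta}, \frac{\xi_2 - 2a\xi_1 + a^2}{2\delta^2}\Big).$$
We have $\nms{\psi_a}_1 = \nms{\check\chi}_1 \lsm 1$. Moreover $\wh{\psi_a}$ is supported in $\theta(a,\delta)$, because $\xi_2 - \xi_1^2 = (\xi_2 - 2a\xi_1 + a^2) - (\xi_1 - a)^2$.

Next we record three bounds:
\begin{equation}\label{ua}
\nms{u_a}_p^p \lsm |B|, \qquad \nms{u_a}_2^2 \lsm |B|, \qquad \nms{u_a}_\infty \lsm \delta^{-1/2}.
\end{equation}
The first follows from the definition of $m_a$, and the second from that definition, H\"older's inequality, and $\int w_B \lsm |B|$.
The third follows from the second, since $\nms{u_a}_\infty \leq \nms{\wh{u_a}}_1 \lsm \delta^{3/2}\nms{u_a}_2$ and $|B| = \delta^{-4}$.

Write $u_a = \sum_{j \geq 0}u_{a,j}$, where $u_{a,0} := u_a1_{\{|u_a| \leq 1\}}$ and $u_{a,j} := u_a1_{\{2^{j-1} < |u_a| \leq 2^j\}}$ for $j \geq 1$.
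By the third bound in \eqref{ua}, only indices $j \lsm L$ occur. By the second bound when $j = 0$, and the first when $j \geq 1$,
$$2^{j(p-2)}\nms{u_{a,j}}_2^2 \lsm |B|.$$
For fixed $j$, the functions $f_a = m_a\psi_a * u_{a,j}$ have Fourier support in $\theta(a,\delta)$ and satisfy $\nms{f_a}_\infty \lsm 2^jm_a$ and $\nms{f_a}_2 \leq m_a\nms{u_{a,j}}_2$.
Proposition \ref{bounded} applies with $U \lsm 2^j$ and gives
$$\Big\|\sum_a m_a\psi_a * u_{a,j}\Big\|_p^p \lsm (L^22^j)^{p-2}\sum_a m_a^2\nms{u_{a,j}}_2^2 \lsm L^{2(p-2)}|B|.$$
Since $u_a = \sum_j\psi_a * u_{a,j}$, the triangle inequality in $j$ bounds the left side of \eqref{goal} by $O(L^{3-4/p}|B|^{1/p})$.
As $3 - 4/p \leq 7/3$, this proves Theorem \ref{main}, and with it Corollary \ref{licor}. \qed

\begin{rem}
We have spent logarithms wherever this shortened the proof. In \eqref{weak}, a factor $L^6$ comes from treating the lengths $2^k\delta$ separately, and the remaining factor $L$ comes from Lemma \ref{ker}$(c)$.
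The longer argument of \cite[Theorem 1.2]{du} proves the weak bound with no loss.
\end{rem}

\end{document}
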